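# Stationary points of stratifiably smooth functions: from $1/\epsilon$ to $\log\log(1/\epsilon)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leygonie, Carrière, Lacombe and Oudot find an $(\epsilon,\eta)$-stationary point of a proper stratifiably smooth function in $O(1/(\eta\min(\eta,\epsilon)))$ iterations, using an oracle that samples the strata. With that oracle we need only $O(\eta^{-2}+\log\log(1/\epsilon))$ iterations, and we obtain a stronger form of stationarity. We then remove the oracle. A deterministic, dimension-free method that sees only values and gradients needs $O(\eta^{-2}\log^3(1/\eta)\log\log(1/\epsilon))$ queries. This is optimal among such methods up to the factor $\log^3(1/\eta)$, already for four smooth pieces. No convexity, Clarke regularity or growth condition is assumed.

## 1. Introduction

Let $\partial f$ be the Clarke subdifferential and $B(x,r)$ the closed Euclidean ball. A point $x$ is *$(\epsilon,\eta)$-stationary* if the Goldstein subdifferential $\partial_\epsilon f(x)=\operatorname{conv}\bigcup_{y\in B(x,\epsilon)}\partial f(y)$ contains a vector of norm at most $\eta$.

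Throughout, $G$ is a Lipschitz constant of $f$, $L$ is a Lipschitz constant for the gradients of its smooth pieces, and $\Delta\ge f(x_0)-\inf f$. We write $\log$ for $\log_2$.

### Previous results

Theorem 3 of [1] shows that Stratified Gradient Sampling (SGS) reaches an $(\epsilon,\eta)$-stationary point in $O(\Delta/(\epsilon\eta)+L\Delta/\eta^2)$ iterations. See [2] for a recent account. The term $\Delta/(\epsilon\eta)$ is also the bound for Goldstein's ideal method, which knows all of $\partial_\epsilon f$ [3].

For general Lipschitz functions, randomized first-order methods need $O(\Delta G^2/(\epsilon\eta^3))$ queries [4, 5, 6], and this is optimal [7]. Deterministic methods have no dimension-free bound [8]. In fact they need exponentially many queries in the dimension [9, 10].

More is known under structural assumptions.

- Kong and Lewis [11] obtain $O(\eta^{-5})$ deterministically for differences of convex functions, when $\epsilon=\eta$.
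- Zhang and Sra [12] obtain $O(\eta^{-2})$ for Moreau stationarity of piecewise smooth functions that are also *weakly convex*. This assumption excludes concave kinks.
- Chzhen and Schechtman [13] obtain polynomial rates for semialgebraic functions, for a different stationarity measure.
- Nearly linear convergence is known *locally*, near minimizers satisfying growth and regularity conditions [14, 15]. See also [16].

To my knowledge, every previous global bound covering the class of [1] in arbitrary dimension grows at least polynomially in $1/\epsilon$.

### Setting

Let $\mathcal F(N,L,G,\Delta)$ consist of the $G$-Lipschitz functions $f:\mathbb R^n\to\mathbb R$ with $f(x_0)-\inf f\le\Delta$ such that
$$f(x)\in\{f_1(x),\dots,f_N(x)\}\quad\text{for all }x,$$
where the *pieces* $f_i:\mathbb R^n\to\mathbb R$ have $L$-Lipschitz gradients. We use two oracles.

- The **first-order oracle** returns $f(x)$ and a vector $g(x)=\nabla f_{i(x)}(x)\in\partial f(x)$, where $f_{i(x)}(x)=f(x)$. The index $i(x)$ is otherwise arbitrary and is not revealed.
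- The **sampler** of [1] applies when we have a locally finite family of disjoint open sets with dense union, on each of which $f$ equals one piece. These are the top-dimensional strata, called simply *strata* below. Given a ball, the sampler returns for each stratum meeting it a point of the intersection, labelled by the stratum.

We may assume $\eta\le G$. Put
$$\kappa=1+\frac{L\Delta}{\eta^2},\qquad \Lambda=\log\frac{2G}{\eta},\qquad E=\log\log\Big(4+\frac{\eta}{L\epsilon}\Big).$$

### New results

The implied constants in Theorems 1–4 are absolute.

**Theorem 1 (with the sampler).** A deterministic algorithm finds, in $O(\kappa+E)$ iterations, a point $x$ within distance $\epsilon$ of a point $x^*$ with $\operatorname{dist}(0,\partial f(x^*))\le\eta$.

As in SGS, an iteration evaluates one gradient in each stratum meeting a ball around the iterate. If at most $S$ strata meet each of these balls, the total number of sampler calls is $O\big(S(\Lambda(\kappa+E)+2^E)\big)$.

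This conclusion is stronger than $(\epsilon,\eta)$-stationarity, and it is intractable for general Lipschitz functions [17].

**Theorem 2 (without the sampler).** Let $P\le\min(2^N,(N+1)^{n+1})$ be the number of subsets of $\{1,\dots,N\}$ of size at most $n+1$. A deterministic algorithm finds an $(\epsilon,\eta)$-stationary point of any $f\in\mathcal F(N,L,G,\Delta)$ using
$$P^{O(1)}\,\kappa\,\Lambda^2(\Lambda+E)$$
first-order queries.

**Theorem 3 (optimality).** There is $c>0$ with the following property. Suppose $\eta^2\le cL\Delta$, $\epsilon\le c\eta/L$, $G\ge\sqrt{L\Delta}$, and $n$ is large enough. Then every deterministic first-order algorithm needs $c\,\kappa E$ queries to find an $(\epsilon,\eta)$-stationary point of some proper stratifiably smooth $f\in\mathcal F(4,L,G,\Delta)$.

**Theorem 4 (the dependence on $N$ cannot be polynomial).** For every large $m$ there are parameters with $n=4m+1$, $N=O(m^2)$, $\kappa\le4$ and $\Lambda,2^E=O(m)$ for which the following holds. Every randomized first-order algorithm making fewer than $2^{m-3}$ queries succeeds with probability at most $1/8$ on some piecewise affine $f\in\mathcal F(N,L,G,\Delta)$.

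**Corollary 5.** Fix a proper stratifiably smooth $f$ and a starting point, and let $\epsilon,\eta\le1/4$. An $(\epsilon,\eta)$-stationary point can be found

- in $O(\eta^{-2}+\log\log(1/\epsilon))$ iterations with the sampler;
- with $O(\eta^{-2}\log^3(1/\eta)\log\log(1/\epsilon))$ first-order queries without it.

These results concern oracle complexity in exact arithmetic. Theorem 1 may call the sampler more often per iteration than SGS, and it does so on balls not centred at the iterate. For fixed $f$, its total number of sampler calls is $O(\eta^{-2}\log(1/\eta)+\log(1/\epsilon))$. The constant in Theorem 2 is too large for practical use.

## 2. Preliminaries

**Proof of Corollary 5.** In [1], $f$ is *stratifiably smooth* if its restriction to each stratum of a locally finite stratification has a $C^2$ extension. As the analysis there requires (Propositions 1 and 2), the extension is taken on a neighbourhood of the closure of the stratum. *Proper* means that sublevel sets are compact.

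Choose a smooth nondecreasing $\psi$ that is the identity up to $f(x_0)+1$ and is constant from $f(x_0)+2$ on. Then $\psi\circ f$ is constant outside a compact set, and only finitely many strata meet that set. Using cutoff functions, its restriction to each stratum extends to a $C^2$ function on $\mathbb R^n$ with bounded Hessian.

So $\psi\circ f$ lies in some $\mathcal F(N,L,G,\Delta)$. It has the same sampler as $f$, and its first-order oracle is given by the chain rule. Both algorithms below output a point $x$ of value at most $f(x_0)$. After replacing $\epsilon$ by $\min(\epsilon,1/(2G))$, we have $\psi\circ f=f$ near $B(x,\epsilon)$. Now apply Theorems 1 and 2. ∎

The constants need not be known in Corollary 5. Run the guesses $N=L=G=2^j$ in parallel, giving run $j$ a share $2^{-j}$ of the work. Accept an output $x$ only if gradients of $f$ observed in $B(x,\epsilon)$ have a convex combination of norm at most $\eta$.

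With a correct guess, the algorithm of Theorem 2 supplies such gradients. For Theorem 1, use the tolerances $\eta/2$ and $\epsilon'=\min(\epsilon,\eta/(4L))$, and then sample $B(x,\epsilon')$. The point $x^*$ is interior to this ball, so each limiting gradient at $x^*$ is within $\eta/2$ of a sampled gradient.

**Normalization.** In Sections 3 and 4 we replace $f$ by $(L/\eta^2)f(\eta\,\cdot/L)$. Thus $L=\eta=1$ and $G\ge1$. Write $\ell_z(y)=f(z)+\langle g(z),y-z\rangle$. For $i=i(z)$ we have
$$|f_i(y)-\ell_z(y)|\le\tfrac12|y-z|^2, \tag{1}$$
$$|f_i(y)-f(y)|\le3G|y-z|\quad\text{if }|y-z|\le1. \tag{2}$$

## 3. Proof of Theorem 1

The sublevel sets of an isotropic quadratic are balls. Hence the sampler can minimize such a quadratic over a stratum, even a nonconvex one. We combine this observation with the accumulating penalties of the Borwein–Preiss variational principle [18].

**One iteration.** The procedure $\mathrm{Prox}(x,r,Q)$ takes a function $Q=a|\cdot|^2+\text{affine}$ with $a\ge1$ and $|\nabla Q|\le1$ on $B(x,r)$. Put $F=f+Q$. Sample a point $z_X$ in each stratum $X$ meeting $B(x,r)$, and define
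$$m_X(y)=\ell_{z_X}(y)-\tfrac12|y-z_X|^2+Q(y).$$
By (1), $m_X\le F\le m_X+|\cdot-z_X|^2$ on $\overline X$.

Since $|\nabla m_X(z_X)|\le G+1$, we have $\min_{\mathbb R^n}m_X\ge m_X(z_X)-(G+1)^2$. Bisect on the level $t$, calling the sampler on the ball $\{m_X\le t\}$. After $O(\log(2G/r))$ calls we have $y_X\in X$ with $m_X(y_X)\le\inf_Xm_X+r^2$. For the permutation strata of persistent homology, this subproblem is an isotonic regression.

Return the point $y=y_X$ with the least value of $m_X(y_X)$. Let $Y(x,r)\supseteq B(x,r)$ be the union of the closures of the strata meeting $B(x,r)$. Then $y\in Y(x,r)$ and
$$F(y)\le\inf_{Y(x,r)}F+3r^2+2|y-x|^2. \tag{3}$$

We use the radii $r_k=2^{-k-9-2^k}$. They satisfy $r_0=2^{-10}$ and $r_k=2^{k+7}r_{k-1}^2\le r_{k-1}/4$.

**Stage 1.** At the current point $x$, compute $y=\mathrm{Prox}(x,r_0,18|\cdot-x|^2)$. If $|y-x|>r_0/2$, then (3) gives
$$f(y)\le f(x)+3r_0^2-16|y-x|^2\le f(x)-r_0^2.$$
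In that case move to $y$ and repeat. Within $1+2^{20}\Delta$ iterations we reach $|y-x|\le r_0/2$.

**Stage 2.** Put $p_0=x$, $Y=Y(p_0,r_0)$ and $Q_0=18|\cdot-p_0|^2$. For $k\ge1$ put
$$Q_k=Q_{k-1}+a_k|\cdot-p_k|^2,\qquad a_k=32r_{k-1}^2/r_k^2\ge512.$$
Write $F_k=f+Q_k$. Let $p_{k+1}$ be whichever of $p_k$ and $\mathrm{Prox}(p_k,r_k,Q_k)$ has the smaller value of $F_k$. We claim that for $k\ge1$,
$$|p_k-p_{k-1}|\le r_{k-1}/2,\qquad F_{k-1}(p_k)\le\inf_YF_{k-1}+4r_{k-1}^2. \tag{4}$$

For $k=1$ this follows from (3) and the end of Stage 1. Assume (4) up to $k$. Then the balls $B(p_j,r_j)$, $j\le k$, are nested. So on $B(p_k,r_k)$,
$$|\nabla Q_k|\le36r_0+\sum_{j\ge1}2a_jr_j=36r_0+\sum_{j\ge1}2^{-j-1}\le1. \tag{5}$$
For $w\in Y$, (4) gives
$$F_k(w)\ge F_k(p_k)-4r_{k-1}^2+a_k|w-p_k|^2. \tag{6}$$
Hence $F_k$ attains its minimum over $Y$ at a point $x_k^*$ with $|x_k^*-p_k|\le r_k/\sqrt8$.

Let $y=\mathrm{Prox}(p_k,r_k,Q_k)$, which lies in $Y$. By (3) and (6),
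$$(a_k-2)|y-p_k|^2\le4r_{k-1}^2+3r_k^2\le5r_{k-1}^2,$$
so $|y-p_k|\le r_k/2$. Then (3) gives $F_k(y)\le F_k(x_k^*)+4r_k^2$. This proves (4) for $k+1$.

Output $p_k$ for the first $k\ge1$ with $r_k\le\epsilon$, so that $k=O(E)$. The point $x_k^*$ is interior to $B(p_k,r_k)\subseteq Y$, so it is a local minimizer of $f+Q_k$. Therefore $-\nabla Q_k(x_k^*)\in\partial f(x_k^*)$, and this vector has norm at most $1$ by (5). The values $F_j(p_j)$ are nonincreasing, so $f(p_k)\le f(x_0)$.

Finally, $\sum_{j<k}\log(1/r_j)=O(2^E)$, which gives the bound on sampler calls. ∎

## 4. Proof of Theorem 2

The algorithm alternates two operations. A descent step is limited by a set of pieces whose gradients nearly cancel. Steps limited by the same set shrink geometrically. A cutting-plane sweep then skips every long range of scales in which no new piece appears. As a result, the number of rounds does not depend on $\epsilon$.

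Note that $P\ge N+1$. Put
$$\tau=\frac1{32P},\quad\mu=\tau^2,\quad\nu=\tau^3,\quad\bar r=\tau^6,\quad\underline r=\frac{\mu\min(\epsilon,\bar r)}{4G},\quad\sigma=\frac{\tau\underline r}{3G}.$$
The subroutines depend on a *threshold* $\theta\in\{\frac12+8\tau j:0\le j<P\}$. Every threshold satisfies $\theta+6\tau<3/4$.

### 4.1 Cuts and the line search

A *cut at $x$* is an affine function $c=\ell_z-s^2$, where $|z-x|\le s\le\bar r$ and
$$s\le\sigma\quad\text{or}\quad\ell_z(x)\le f(x)-\mu s/2.$$
We call $s$ its *size* and $i=i(z)$ its *piece*. Up to a small tolerance, cuts come only from pieces lying below $f$ at $x$. This is suggested by the max–min representation of piecewise affine functions [19].

From (1) and (2) we get
$$-|y-x|^2\le f_i(y)-c(y)\le2s^2+|y-x|^2\quad\text{for all }y, \tag{7}$$
$$c(x)\le f_i(x)\le f(x)+\tau\underline r, \tag{8}$$
$$f_i(x)\le f(x)-\mu s/4\quad\text{if }s>\sigma. \tag{9}$$

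**Lemma 6.** Suppose $\underline r\le r\le\bar r$, $|y-x|\le r$ and $f(y)>f(x)-(\theta+\tau)r$. With $P^{O(1)}(\Lambda+E)$ queries one can find a cut $c$ at $x$, of size at most $r$, such that $c(y)\ge f(x)-(\theta+3\tau)r$.

*Proof.* Let $v=(y-x)/r$. Run the following search in parallel for the $N+1$ levels $\gamma=\theta+\tau+j\tau/N$, $0\le j\le N$, until one of the searches stops.

The function $\phi(s)=f(x+sv)-f(x)+\gamma s$ is $2G$-Lipschitz, and $\phi(0)=0<\phi(r)$. Consider the grid $0,2^{-J}r,\dots,r/2,r$, where $J=\lceil\log(r/\sigma)\rceil$. Binary search finds consecutive grid points $a<b$ with $\phi(a)\le0<\phi(b)$, using $O(\log(J+2))=O(E+\Lambda+\log P)$ queries. Either $b\le\sigma$ or $b=2a$.

Now bisect $[a,b]$, keeping this sign pattern at the endpoints. Stop at the first midpoint $s$ such that, with $z=x+sv$,
$$|\phi(s)|\le\mu b/4\qquad\text{and}\qquad p:=\langle g(z),v\rangle+\gamma\ge\mu.$$

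*Correctness.* We have $\ell_z(x)-f(x)=\phi(s)-ps$. If $b=2a$, then $s\ge b/2$ and this quantity is at most $-\mu s/2$. Otherwise $s\le\sigma$. So $c=\ell_z-s^2$ is a cut. Moreover,
$$c(y)-f(x)=\phi(s)-\gamma r+p(r-s)-s^2\ge-(\gamma+\mu/4+r)r\ge-(\theta+3\tau)r.$$

*Termination.* Some level $\gamma$ is at distance at least $\tau/(2N)\ge2\mu$ from all $N$ numbers $-\langle\nabla f_i(x),v\rangle$. Fix this level and put $\phi_i(s)=f_i(x+sv)-f(x)+\gamma s$. Since $r\le\mu$, each $i$ satisfies either $\phi_i'\ge\mu$ on $[0,r]$ or $\phi_i'\le-\mu$ on $[0,r]$.

After $\lceil\log(8G/\mu)\rceil$ bisections, the first stopping condition always holds. It remains to count the midpoints whose piece is decreasing.

If continued forever, the bisection converges to a zero $s^*$ of $\phi$. Each new left endpoint at least halves the distance from the left endpoint to $s^*$. Suppose two midpoints $s<s'$ become left endpoints and have the same decreasing piece. Then
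$$-2G(s^*-s')\le\phi(s')\le\phi(s)-\mu(s'-s)\le-\mu(s^*-s)/2.$$
Thus $s^*-s'\ge\frac{\mu}{4G}(s^*-s)$. So each decreasing piece accounts for at most $1+\log(4G/\mu)$ left endpoints. The argument for right endpoints is symmetric. This search therefore stops after $O(N\log(G/\mu))$ bisections. ∎

### 4.2 The descent step

Put $\beta=\theta+4\tau$. The procedure $\mathrm{Step}(x)$ keeps a set of cuts at $x$, initially $\{\ell_x\}$. Let $M$ be their maximum, and let $m(r)=\min_{B(x,r)}M$. Repeat the following.

1. If $m(\underline r)>f(x)-\beta\underline r$, **halt** the whole algorithm and output $x$.
2. Otherwise take the largest $r\in[\underline r,\bar r]$ with $m(r)\le f(x)-\beta r$. Let $y$ minimize $M$ on $B(x,r)$.
3. If $f(y)\le f(x)-(\theta+\tau)r$, **return** $(y,r)$. Otherwise add the cut given by Lemma 6.

**Lemma 7.** $\mathrm{Step}(x)$ uses $P^{O(1)}\Lambda(\Lambda+E)$ queries. If it halts, then $x$ is $(\epsilon,1)$-stationary. If it returns $(y,r)$ with $r<\bar r$, then there is a set of at most $n+1$ cuts, each with $c(y)=f(x)-\beta r$, whose gradients have a convex combination of norm at most $\theta+5\tau$.

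*Proof.* Suppose a new cut $c'$ of size $s'$, produced for $(y,r)$, has the same piece $i$ as an earlier cut $c$ of size $s$. By (7),
$$\tau r\le c'(y)-c(y)\le2s^2+2r^2.$$
Hence $s'\le r\le4s^2/\tau\le s/2$. In particular $s>\sigma$, so (9) and (2) give $\mu s/4\le f(x)-f_i(x)\le3Gs'$. Therefore
$$\frac{\mu s}{12G}\le s'\le\frac s2.$$
So each piece supplies at most $1+\log(12G/\mu)$ cuts, which proves the query bound.

Now suppose $r\ge\underline r$ and $m(r)\ge f(x)-\beta r$, and let $y$ minimize $M$ on $B(x,r)$. By the optimality condition and Carathéodory's theorem, $y$ also minimizes on this ball a convex combination $\bar c$ of at most $n+1$ cuts active at $y$. By (8),
$$r|\nabla\bar c|=\bar c(x)-m(r)\le\tau\underline r+\beta r,$$
so $|\nabla\bar c|\le\theta+5\tau<1$.

If Step returns $r<\bar r$, then $m(r)=f(x)-\beta r$ by continuity. This gives the last assertion.

If Step halts, apply the same argument with $r=\underline r$. An active cut has $\ell_z(x)\ge c(y)-G\underline r\ge f(x)-2G\underline r$. Its size is therefore at most $\max(\sigma,4G\underline r/\mu)\le\epsilon$. Hence $\nabla\bar c\in\partial_\epsilon f(x)$. ∎

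### 4.3 The cutting-plane step

The procedure $\mathrm{Kelley}(x,\rho,\vartheta)$ runs Kelley's method [20] as if $f$ were convex. Put $y_0=x$. For $j=1,\dots,N$, let $y_j$ minimize
$$\max_{l<j}\ell_{y_l}(y)+\vartheta|y-x|\quad\text{over }y\in B(x,\rho).$$
Return the point $x^+\in\{y_0,\dots,y_N\}$ with the least value of $f+\vartheta|\cdot-x|$. In particular,
$$f(x^+)\le f(x)-\vartheta|x^+-x|. \tag{10}$$

Let $d_i(w)=\inf\{|z-w|:i(z)=i\}$. The next lemma uses the matching-pair argument of Zhang and Sra [12].

**Lemma 8.** If $\rho\le1/2$ and $w\in B(x,\rho)$, then
$$f(x^+)\le f(w)+\vartheta|w-x^+|+4\rho^2+3G\max\{d_i(w):d_i(w)\le2\rho\}.$$

*Proof.* Among the $N+1$ points, some $y_j$ has the same piece as an earlier one. By (1) and the choice of $y_j$,
$$f(x^+)+\vartheta|x^+-x|\le f(y_j)+\vartheta|y_j-x|\le\max_{l<j}\ell_{y_l}(w)+\vartheta|w-x|+2\rho^2.$$
For $i=i(y_l)$ we have $d_i(w)\le2\rho$. By (1) and (2),
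$$\ell_{y_l}(w)\le f_i(w)+2\rho^2\le f(w)+3Gd_i(w)+2\rho^2.$$
The triangle inequality finishes the proof. ∎

### 4.4 The algorithm

A **round** starting at $x$ first computes $(y,r)=\mathrm{Step}(x)$. We call $r$ the radius of the round. It then sets $p_0=y$ and $\rho_0=3r/\tau$, and performs the sweep
$$p_{k+1}=\mathrm{Kelley}(p_k,\rho_k,\theta_k),\qquad\theta_k=\theta+\nu(1-2^{-k}),\qquad\rho_{k+1}=2^{k+3}\rho_k^2/\nu$$
for $k=0,\dots,K$. Here $K$ is the first index with $16\rho_K^2<\tau\underline r$. The round ends at $x'=p_{K+1}$. Its *moves* are $x\to y$ and the steps $p_k\to p_{k+1}$.

The numbers $q_k=2^{k+4}\rho_k/\nu$ satisfy $q_0\le48\tau^2\le\frac12$ and $q_{k+1}=q_k^2$. Hence $\rho_{k+1}\le\rho_k/4$ and $\rho_k\le2^{-2^k}$. So $K=O(E+\Lambda+\log P)$, and a round costs $P^{O(1)}\Lambda(\Lambda+E)$ queries.

The moves of a round have total length $\lambda\le r+\frac43\rho_0\le5r/\tau$. By item 3 of Step and (10), $f(x')\le f(x)-\tau r-\theta\lambda$. Since $\nu\lambda\le\tau r/2$,
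$$f(x')\le f(x)-(\theta+\nu)|x'-x|-\tau r/2. \tag{11}$$

A **phase** starts at a point $o$, initially $x_0$. It runs $P$ separate sequences of rounds from $o$, one for each threshold, taking one round from each in turn. As soon as a round ends at a point of value at most $f(o)-\bar r/2$, the next phase starts from that point.

There are at most $1+2\Delta/\bar r=P^{O(1)}\kappa$ phases, and any output is correct by Lemma 7. Theorem 2 therefore follows from the next lemma.

### 4.5 Counting rounds

**Lemma 9.** In each phase there is a threshold whose sequence performs at most $P^{O(1)}\Lambda$ rounds.

*Proof.* **Choice of threshold.** For each nonempty set $I$ of at most $n+1$ indices, consider the number
$$\operatorname{dist}\big(0,\operatorname{conv}\{\nabla f_i(o):i\in I\}\big).$$
There are at most $P-1$ such numbers, and the $P$ intervals $(\theta-2\tau,\theta+6\tau]$ are disjoint. Fix a threshold $\theta$ whose interval contains none of them.

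Every move decreases $f$ by at least half its length. So every round of the phase starts within $\bar r$ of $o$, and all queries lie in $B(o,\bar r+5\bar r/\tau)\subseteq B(o,\tau)$.

**Labels.** A round that halts or has radius $\bar r$ ends the phase. Label every other round by the set $I$ of pieces of the cuts given by Lemma 7.

The number associated with a label $I$ is at most $\theta+6\tau$, and hence at most $\theta-2\tau$. So we can fix, for each label $I$, a convex combination $h_I$ of the $f_i$, $i\in I$, with $|\nabla h_I|\le\theta-\tau$ on $B(o,\tau)$. Put
$$u_I=f-h_I+\tau\underline r.$$
Every move, whatever the label of its round, decreases $u_I$ by at least $\tau$ times its length. Every round of radius $r$ decreases $u_I$ by at least $\tau r$.

Suppose a round with label $I$ starts at $x$, and Step returns $(y,r)$. By (8), $u_I(x)\ge0$. By (7), $f_i(y)\ge f(x)-\beta r-r^2\ge f(x)-r$ for all $i\in I$. Hence $h_I(x)\ge h_I(y)-r\ge f(x)-2r$. Thus
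$$0\le u_I(x)\le3r. \tag{12}$$

**Geometric decay.** Fix $I$. Let the first $q$ rounds with label $I$ start at $x_1,\dots,x_q$ and have radii $r_1,\dots,r_q$. By (12), $u_I(x_{a+1})\le(1-\tau/3)u_I(x_a)$. Also $\tau r_b\le u_I(x_b)$ for $b<q$. Therefore
$$r_b\le\frac3\tau\Big(1-\frac\tau3\Big)^{b-a}r_a\qquad(a\le b<q). \tag{13}$$

**Skipping scales.** Put $w=x_q$. We claim that for each $a\le q-2$ there is an index $i$ with
$$\frac{\tau r_{a+1}}{12G}\le d_i(w)\le\frac{6r_a}\tau. \tag{14}$$

Suppose not, and consider the sweep of the round starting at $x_a$. By (12), the moves from $x_a$ to $w$ have total length at most $3r_a/\tau=\rho_0$. So $|p_0-w|\le\rho_0$.

Assume $|p_k-w|\le\rho_k$ for some $k\le K$. Since $2\rho_k\le6r_a/\tau$ and (14) fails for every $i$, Lemma 8 gives
$$f(p_{k+1})\le f(w)+\theta_k|w-p_{k+1}|+4\rho_k^2+\tau r_{a+1}/4.$$
On the other hand, the remaining moves of this sweep satisfy (10) with $\vartheta\ge\theta_{k+1}$. The later rounds before $w$ satisfy (11), and they include the round starting at $x_{a+1}$. Hence
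$$f(p_{k+1})\ge f(w)+\theta_{k+1}|w-p_{k+1}|+\tau r_{a+1}/2.$$
Subtracting,
$$\nu2^{-k-1}|w-p_{k+1}|+\tau r_{a+1}/4\le4\rho_k^2.$$
Thus $|p_{k+1}-w|\le\rho_{k+1}$, and the induction continues. At $k=K$ we get $\tau\underline r\le16\rho_K^2$, contrary to the definition of $K$. This proves (14).

**Conclusion.** If $a<b\le q-2$ satisfy (14) with the same $i$, then $r_b\ge\tau^2r_{a+1}/(72G)$. By (13),
$$b-a-1\le\frac3\tau\ln\frac{216G}{\tau^3}.$$
There are $N$ choices of $i$, so
$$q\le2+N\Big(2+\frac3\tau\ln\frac{216G}{\tau^3}\Big).$$
There are fewer than $P$ labels. This proves the lemma and Theorem 2. ∎

## 5. Proof of Theorem 3

We use a resisting oracle with hidden orthonormal directions, as in [21]. Each new direction is visible only on a ramp of unknown scale. Constants $c_1,C_1,C$ below are absolute. We first work at unit scale, with an integer $T\ge2$ and $\epsilon$ below a small absolute constant.

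**Construction.** Fix a $C^2$ piecewise polynomial $h$ with $h'(s)=s^2(s-1)$ on $[-1,2]$. Require that $h'$ has no other zeros and is constant near each of $\pm\infty$. Then
$$|h'(s)|\ge c_1\min(1,\operatorname{dist}(s,\{0,1\}))^2.$$
For $y\in\mathbb R^T$ put $H(y)=A\sum_jh(y_j)$, where $A$ is an absolute constant chosen below.

Fix a $C^2$ piecewise polynomial $\chi:\mathbb R\to[0,1]$ that equals $1$ up to $4^{-4}$ and $0$ from $3^{-4}$ on. For $p\in\{0,1\}^T\setminus\{(1,\dots,1)\}$, let $k(p)$ be the index of its first zero, and put $\chi_p(y)=\chi(\|y-p\|_4^4)$. These functions have disjoint supports.

Given $w_1,\dots,w_T\in[14\epsilon,1]$, define
$$W=\sum_p\chi_p\cdot(y_{k(p)}+2w_{k(p)}),\qquad V=-\sum_p\chi_p\cdot(y_{k(p)}+w_{k(p)}).$$
The values, gradients and Hessians (in operator norm) of $W$ and $V$ are bounded by a constant $C_1$.

Given orthonormal vectors $v_0,\dots,v_T$, write $t=\langle v_0,x\rangle$ and $y_j=\langle v_j,x\rangle$. Let $x_\perp$ be the component of $x$ orthogonal to all of them. Define
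$$f(x)=\sqrt{1+|x_\perp|^2}+H(y)+\max\{-t,\ \min(t,\,3t-W(y)),\ V(y)\}.$$
This function is proper. It has four semialgebraic $C^2$ pieces, so it is stratifiably smooth. We name the pieces by their last terms $-t$, $t$, $3t-W$ and $V$. Their gradients are $C$-Lipschitz, $f$ is $C\sqrt T$-Lipschitz, and $f(0)-\inf f\le CT$. We take $x_0=0$.

The four pieces have distinct slopes in $t$. At $x$, the oracle uses the piece selected at $x-\delta v_0$ for all small $\delta>0$.

**No point with $y_T=0$ is $(\epsilon,1/5)$-stationary.** First suppose $\|y-p\|_4>1/5$ for all $p\in\{0,1\}^T$. Then $|\nabla H(y)|\ge Ac_1/25$. On $B(x,\epsilon)$, the $y$-gradient of each piece is within $A\|h''\|_\infty\epsilon+C_1$ of $\nabla H(y)$. Take $A=50(C_1+1)/c_1$ and $\epsilon\le c_1/(50\|h''\|_\infty)$. Then every vector in $\partial_\epsilon f(x)$ has norm at least $1$.

Otherwise $\|y-p\|_4\le1/5$ for some vertex $p$, and $p_T=0$. Put $k=k(p)$. For $\epsilon<1/20$, on a neighbourhood of $B(x,\epsilon)$ we have
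$$W=y_k+2w_k,\qquad V=-y_k-w_k,\qquad\partial_kH\le0.$$

Where the piece $t$ is selected, we have $2t\ge W$ and $t\ge V$. These give $t\ge w_k/3$ and $4t-W\ge2w_k/3$. Where the piece $-t$ is selected, we have $t\le0$ or $4t-W\le0$. These two closed regions are at distance at least $2w_k/(3\sqrt{17})>2\epsilon$, so the ball misses one of them.

If the ball misses the piece $t$, take the direction $v_0+4v_k$. If it misses the piece $-t$, take $-v_0+v_k$. In both cases the other three pieces have directional derivative at most $-1$. So every vector in $\partial_\epsilon f(x)$ has norm at least $1/\sqrt{17}>1/5$.

**The adversary.** Let $J$ be the number of powers of $1/4$ in $[14\epsilon,1]$, and put $q=\lfloor\log J\rfloor$. Fix $v_0$. There are $T-1$ stages of $q$ queries each.

At the start of stage $k$, the $v_j$ and $w_j$ with $j<k$ are fixed, and all $J$ powers are candidates for $w_k$. Each later $v_j$ will be chosen orthogonal to all queries made before it is fixed. So a query in stage $k$ has $y_j=0$ for $j\ge k$, and $x_\perp$ is known. At such a point, $\partial_jH$ and all $\partial_j\chi_p$ vanish for $j\ge k$. Moreover, $\chi_p(y)>0$ implies $k(p)\le k$.

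The answer is therefore already determined unless $\chi_p(y)>0$ for some $p$ with $k(p)=k$. In that case $W=2\chi_p(y)w_k$ and $V=-\chi_p(y)w_k$. Put $\xi=t/\chi_p(y)$.

- If $\xi<w_k/2$, the piece $-t$ is selected near the query.
- If $\xi>w_k$, the piece $t$ is selected near the query.

Neither answer involves the unchosen directions. At most one candidate $w_k$ satisfies $\xi\in[w_k/2,w_k]$. So if $J'$ candidates remain, one of the two answers keeps at least $\lfloor J'/2\rfloor$ of them, and we give that answer.

After $q$ queries a candidate remains. Fix it as $w_k$, and choose $v_k$. After the last stage, take $w_T=1$ and choose $v_T$ orthogonal to the output as well. Dimension $T+2+(T-1)q$ suffices. The output has $y_T=0$, so $(T-1)q$ queries are not enough.

**Rescaling.** Put $b=5C\eta/L$ and $T=\lfloor L\Delta/(25C^2\eta^2)\rfloor$, and use the radius $\epsilon/b$ above. The function $5\eta b\,f(\cdot/b)$ belongs to $\mathcal F(4,L,\sqrt{L\Delta},\Delta)$. The output is not $(\epsilon,\eta)$-stationary for it, and $(T-1)q=\Omega(\kappa E)$. ∎

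## 6. Proof of Theorem 4

We hide a long path, in the spirit of [22]. Iterated tent maps, as in [23], let us describe it with few affine pieces.

**Construction.** Put
$$d=4m,\quad M=4^d,\quad\epsilon=8^{-d},\quad\eta=16^{-d},\quad\delta=2^{-m}.$$
Write $x=(t,u)$, where $u=(y,y',z,z')\in(\mathbb R^m)^4$. Let $\omega(s)=2|s|-1$ and $b(y)=\min(1,|y_1|,\dots,|y_m|)$.

Given two tables $\zeta,\zeta':\{\pm1\}^m\to\{\pm1\}^m\cup\{0\}$, consider the $d$ scalar *residuals*
$$y_1-t,\quad y_{j+1}-\omega(y_j),\quad y_1'-t-\delta,\quad y'_{j+1}-\omega(y'_j)\qquad(1\le j<m),$$
$$z-b(y)\zeta(\operatorname{sgn}y),\qquad z'-b(y')\zeta'(\operatorname{sgn}y').$$
The $j$-th residual has the form $u_j-\Psi_j(t,u_1,\dots,u_{j-1})$, where $\Psi_j$ is $2$-Lipschitz for the sup norm.

Let $R$ be the largest absolute value of a residual. Let $R_0$ be the same quantity for zero tables, and let $Q$ be the maximum over the first $2m$ residuals only. Then $Q\le\min(R,R_0)$ and $|R-R_0|\le1$. Define
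$$f=\min(F_0,F_1),\qquad F_0=|t|+2+R_0/M,\qquad F_1=|t-1|-1+\max(1,MR).$$
This function has $O(m^2)$ affine pieces. We may take $x_0=0$, $\Delta=3$, $G=4M$ and $L=\eta^2$, which gives the stated parameters.

If $F_1\le F_0$, then $MR\le4+(R+1)/M$. Hence:

**(a)** If $MR(x)>5$, then $f=F_0$ near $x$.

For $0\le j<m$, the iterates $\omega^j(t)$ have disjoint zero sets, whose union is $Z=2\delta\mathbb Z\cap(-1,1)$. Each $|\omega^j(t)|$ is at least the distance from $t$ to its zero set. The $2^m$ components of $\mathbb R\setminus Z$ have distinct sign vectors.

List $Z\cup(Z-\delta)$ as $t_1<t_2<\cdots$. These points have spacing $\delta$; extend the list by $\pm\infty$ at its ends. The intervals $I_k=(t_{k-1},t_{k+1})$ are alternately components of $\mathbb R\setminus Z$ and of $\mathbb R\setminus(Z-\delta)$. Through its sign vector, each $I_k$ corresponds to its own entry $s_k$ of $\zeta$ or $\zeta'$.

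Set $s_k=0$ for $k\le k_0$, where $t_{k_0}=1/2$. Choose the other entries independently and uniformly from $\{\pm1\}^m$.

Let $k=k(x)$ index a point $t_k$ nearest to $t$. If $MQ(x)\le7$, then $y_{j+1}$ and $y'_{j+1}$ are within $7\cdot2^m/M\le\delta/4$ of $\omega^j(t)$ and $\omega^j(t+\delta)$ respectively. So all these coordinates, except the one whose iterate vanishes at $t_k$, have the predicted sign and absolute value at least $\delta/4>7/M$. This gives:

**(b)** If $MQ(x)\le7$, then near $x$ the function $R$ depends only on $s_{k-1},s_k,s_{k+1}$.

**(c)** If $MR(x)\le7$ and $k>k_0$, then $s_k$ is the sign vector of the block, $z$ or $z'$, that belongs to $I_k$.

**Stationary points.** We show that every $(\epsilon,\eta)$-stationary point satisfies $|t-1|\le\epsilon$ and $MR\le3/2$.

The residuals are $3$-Lipschitz. So on a small neighbourhood $U$ of $B(x,\epsilon)$, they differ from their values at $x$ by less than $1/(4M)$. If $MR(x)\ge1/2$, then any residual attaining the maximum at a point of $U$ has the same sign there as at $x$.

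Let $e_j$ be the sign of the $j$-th residual at $x$. For $|a|\le1$ put
$$D_a=(a,-3e_1,-3^2e_2,\dots,-3^de_d).$$
Since $-3^j+2\cdot3^{j-1}\le-1$, when $MR(x)\ge1/2$ the function $R$ decreases at rate at least $1$ along $D_a$ throughout $U$. Also $R_0/M$ changes at rate at most $3^{d+1}/M\le1/2$. There are four cases.

1. Suppose $MR(x)\le3/2$ and $|t-1|>\epsilon$. Then $f=F_1$ on $U$. Use $D_a$ with $a=\operatorname{sgn}(1-t)$. If $MR(x)<1/2$, the term $\max(1,MR)$ is constant on $U$.
2. Suppose $MR(x)>3/2$ and $|t|>\epsilon$. Use $a=-\operatorname{sgn}t$. Both $F_0$ and $F_1$ decrease at rate at least $1/2$.
3. Suppose $MR(x)>3/2$, $|t|\le\epsilon$ and $MQ(x)\le6$. Then $R=R_0$ on $U$ by (b). Use $a=0$.
4. Suppose $|t|\le\epsilon$ and $MQ(x)>6$. Then $f=F_0$ on $U$ by (a). Use the direction $D_0$ built from $R_0$ instead of $R$.

In each case $f$ decreases at rate at least $1/M$, near the whole ball, along a vector of norm at most $2\cdot3^d$. So every vector in $\partial_\epsilon f(x)$ has norm at least $12^{-d}/2>\eta$.

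**Queries.** Let the oracle return the lexicographically least limiting gradient. This depends only on $f$ near the query. Count the output as one more query, so that there are at most $2^{m-3}$ queries.

Simulate the algorithm as follows. Answer its $j$-th query $x$ using $f$ if $k(x)<k_0+j$, and using $F_0$ otherwise. By (a) and (b), the $j$-th answer involves only entries with index at most $k_0+j$. So the $j$-th query is independent of the entries with index at least $k_0+j$.

By (c), the event that $k(x)\ge k_0+j$ and $MR(x)\le7$ has probability at most $2^{-m}$ for each $j$. With probability at least $7/8$, none of these events occurs. In that case the simulation agrees with the real run, by (a). The output then satisfies either $MR>7$ or $t\le\frac12+2^{m-3}\delta=\frac58$, so it is not $(\epsilon,\eta)$-stationary.

Averaging gives one pair of tables for which the success probability is at most $1/8$. ∎
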